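\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=purple, citecolor=purple, urlcolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}

\title{\textbf{Schatten norms and independence number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$p$-energy} of a graph $G$ with adjacency eigenvalues $\lambda_1,\dots,\lambda_n$ is $\En_p(G)=\sum_{i=1}^n|\lambda_i|^p$. Kumar and Pragada recently proved Fajtlowicz's conjecture that $\En_1(G)\ge 2(n-\alpha)$, where $\alpha$ is the independence number of $G$. We prove that for every $1\le p\le 2$, the $p$-energy of $G$ is at least that of the disjoint union of $\alpha$ cliques of nearly equal orders on $n$ vertices. In particular,
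\[\En_p(G)\ge n-\alpha+\alpha\left(\frac{n}{\alpha}-1\right)^p.\]
The case $p=1$ is the Kumar--Pragada theorem and the case $p=2$ is Tur\'an's theorem. The extremal graph is unique when $p>1$, and the inequality fails for every positive $p$ outside $[1,2]$.
\end{abstract}

\noindent
\textbf{Keywords:} Graph energy, Schatten norm, Independence number, Tur\'an's theorem

\noindent
\textbf{MSC2020:} 05C50, 05C35, 15A60.

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, we use $n$ for its order, $m$ for its size and $\alpha(G)$ for its independence number. Adjacency is written $u\sim v$. The set $N[v]$ consists of $v$ and its neighbours, and $G-N[v]$ is the subgraph induced by the other vertices. A \emph{signed graph} is a graph whose edges carry signs $\pm1$, which replace the ones in its adjacency matrix. Its degrees, neighbourhoods and independent sets are those of the underlying graph.

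Let $\lambda_1(G)\ge\dots\ge\lambda_n(G)$ be the eigenvalues of the adjacency matrix $A(G)$. For $p>0$, the \emph{$p$-energy} of $G$ is
\[\En_p(G):=\sum_{i=1}^n|\lambda_i(G)|^p.\]
Thus $\En_1(G)$ is the usual energy, $\En_2(G)=2m$, and for $p\ge1$ the number $\En_p(G)^{1/p}$ is the Schatten $p$-norm of $A(G)$. We refer to Nikiforov \cite{Nikiforov_2016} for a survey of extremal problems on these norms, and to Liu and Tang \cite{Liu_Tang} for recent work on their minimum over connected graphs.

Our starting point is an inequality conjectured by Fajtlowicz in the 1980s (see \cite{Aouchiche_Hansen}). After partial results by Wang and Ma \cite{Wang_Ma} and by Abiad, Coutinho, Juliano and Reijnders \cite{Abiad}, among others, it was established by Kumar and Pragada.

\begin{theorem}[\cite{Kumar_Pragada}]\label{thm:KP}
Every graph $G$ of order $n$ satisfies $\En_1(G)\ge 2(n-\alpha(G))$.
\end{theorem}

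Mojallal \cite{Mojallal} then found all graphs that attain equality. Samanta, Deepshikha and Das \cite{Samanta} extended both the bound and the description of equality to signed graphs, and showed that the bound is false for complex unit gain graphs.

Let $T_{n,\alpha}$ be the graph of order $n$ formed by $\alpha$ disjoint cliques whose orders differ by at most one. Since
\[\En_p(K_j)=(j-1)^p+(j-1),\]
Theorem \ref{thm:KP} says that $T_{n,\alpha}$ minimizes $\En_1$ among the graphs of order $n$ and independence number $\alpha$. Tur\'an's theorem \cite{Turan} says that $T_{n,\alpha}$ is the unique graph with the fewest edges in this class, that is, the unique minimizer of $\En_2$. We show that these two theorems are the endpoints of a single inequality.

\begin{theorem}\label{thm:main}
Let $1\le p\le2$. For any graph $G$ of order $n\ge1$ and independence number $\alpha$,
\begin{equation}\label{eq:main}
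\En_p(G)\ \ge\ \En_p(T_{n,\alpha})\ \ge\ n-\alpha+\alpha\left(\frac n\alpha-1\right)^p.
\end{equation}
If $p>1$, then $\En_p(G)=\En_p(T_{n,\alpha})$ if and only if $G\cong T_{n,\alpha}$.
\end{theorem}

For comparison, Theorem \ref{thm:KP} and H\"older's inequality give only the lower bound $2^pn^{1-p}(n-\alpha)^p$. This never exceeds $4n$, whereas the right side of \eqref{eq:main} is of order $n(n/\alpha)^{p-1}$ when $n\ge2\alpha$. The range of $p$ in Theorem \ref{thm:main} cannot be enlarged.

\begin{proposition}\label{prop:range}
For every positive $p\notin[1,2]$, there is a graph $G$ with $\En_p(G)<n-\alpha+\alpha(n/\alpha-1)^p$, where $n$ is the order of $G$ and $\alpha=\alpha(G)$.
\end{proposition}

We prove these results in Section \ref{sec:main_proof}. The argument follows the plan of \cite{Kumar_Pragada}, an induction driven by a neighbourhood deletion inequality. The main new ingredient is such an inequality for the Huber function of the spectrum (Lemma \ref{lemma:deletion}).

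The induction gives more than \eqref{eq:main}. Choose a vertex $v_1$ of $G$ uniformly at random, delete its closed neighbourhood, and repeat in the remaining graph until no vertex is left. Suppose that this takes $k$ steps, and that $n_i$ vertices are deleted in step $i$. The chosen vertices form an independent set, so $k\le\alpha(G)$. This is the random greedy process behind the bound of Caro \cite{Caro} and Wei \cite{Wei}; Liu, Tang and Zhang \cite{Liu_Tang_Zhang} recently used it for a different spectral extension of Tur\'an's theorem.

\begin{theorem}\label{thm:greedy}
Let $1\le p\le 2$. For any signed graph $G$,
\[\En_p(G)\ge\mathbb{E}\sum_{i=1}^k\bigl((n_i-1)^p+n_i-1\bigr).\]
\end{theorem}

By convexity, \eqref{eq:main} therefore holds for signed graphs too. At $p=1$, Theorem \ref{thm:greedy} reads $\En_1(G)\ge2(n-\mathbb{E}k)$, which is strictly stronger than Theorem \ref{thm:KP} unless all maximal independent sets of $G$ have the same size. This endpoint case can also be obtained by iterating the deletion inequalities of \cite{Kumar_Pragada, Samanta}.

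\section{Neighbourhood deletion inequality for the Huber function}

Write $x_+=\max\{x,0\}$. For $t>0$, the \emph{Huber function} \cite{Huber} is the even convex function
\begin{equation}\label{eq:huber}
h_t(x):=x^2-(|x|-t)_+^2=2t|x|-t^2+(t-|x|)_+^2.
\end{equation}
It equals $x^2$ on $[-t,t]$ and $2t|x|-t^2$ elsewhere. Functions of real symmetric matrices are defined through the spectral decomposition. We put $\Hu_t(M):=\tr h_t(M)$ and $\Hu_t(G):=\Hu_t(A(G))$, so that
\begin{equation}\label{eq:clique}
\Hu_t(K_{d+1})=h_t(d)+d\,h_t(1).
\end{equation}
We denote the Frobenius norm by $\|\cdot\|_F$, the trace norm by $\|\cdot\|_*$, and the principal submatrix of $M$ on a set $S$ by $M[S]$. The following standard fact takes the place of the semidefinite program from \cite{Abiad} that is used in \cite{Kumar_Pragada}.

\begin{lemma}\label{lemma:variational}
If $X$ and $Z$ are real symmetric matrices of the same order, then
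\[\Hu_t(X+Z)\le\|X\|_F^2+2t\|Z\|_*.\]
\end{lemma}

\begin{proof}
Let $Y$ be obtained from $X+Z$ by replacing each eigenvalue with the nearest point of $[-t,t]$. Then
\[\Hu_t(X+Z)=\bigl(2\tr(XY)-\|Y\|_F^2\bigr)+2\tr(ZY).\]
The first term is at most $\|X\|_F^2$. The second is at most $2t\|Z\|_*$, since $Y$ has operator norm at most $t$.
\end{proof}

We now state the key lemma. Dividing it by $2t$ and letting $t\to0$ recovers the deletion inequality \cite[Lemma 2.2]{Kumar_Pragada}.

\begin{lemma}[Neighbourhood deletion inequality]\label{lemma:deletion}
Let $t\in\mathcal{T}:=(0,1]\cup[\frac32,\infty)$. For any signed graph $G$ of order $n$,
\begin{equation}\label{eq:deletion}
\sum_{v\in V(G)}\Bigl(\Hu_t(K_{\deg(v)+1})+\Hu_t(G-N[v])\Bigr)\le n\,\Hu_t(G).
\end{equation}
\end{lemma}

\begin{proof}
Let $A=A(G)$, and for each vertex $v$ let $S(v):=V(G)\setminus N[v]$. We treat the two parts of $\mathcal{T}$ separately.

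\medskip
\noindent\textbf{Case 1: $0<t\le1$.} Here we combine the argument of \cite{Kumar_Pragada} with eigenvalue interlacing. Let $B:=|A|$, so that $B^2=A^2$ and $B\pm A\succeq0$. For an edge $uv$, the $2\times2$ principal minors of $B\pm A$ give
\begin{equation}\label{eq:B_edge}
\sqrt{B_{uu}B_{vv}}\ge1+|B_{uv}|.
\end{equation}

Fix a vertex $v$ of degree $d\ge1$ and write $S=S(v)$. By \eqref{eq:B_edge}, $B_{vv}>0$. Let $R$ be the matrix with columns $e_u-(B_{uv}/B_{vv})e_v$ for $u\in S$, and let $B_v:=R^\top BR$. Then $R^\top R\succeq I$ and $R^\top AR=A[S]$. In particular, $B_v\pm A[S]\succeq0$. If $w_i$ are orthonormal eigenvectors of $A[S]$ with eigenvalues $\theta_i$, then $|\theta_i|\le w_i^\top B_vw_i$. Since $h_t$ is convex and increasing on $[0,\infty)$, we get
\[\Hu_t(G-N[v])\le\sum_i h_t(w_i^\top B_vw_i)\le\Hu_t(B_v).\]
As $B\succeq0$ and $R^\top R\succeq I$, the Courant--Fischer theorem shows that the $i$-th smallest eigenvalue of $B_v$ is at least the $i$-th smallest eigenvalue of $B$. Hence $\tr\bigl((tI-B_v)_+^2\bigr)\le\tr\bigl((tI-B)_+^2\bigr)$, and \eqref{eq:huber} gives
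\begin{equation}\label{eq:small_t}
\Hu_t(G)-\Hu_t(G-N[v])\ge2t(\tr B-\tr B_v)-t^2(d+1).
\end{equation}
Next, $\tr B_v=\sum_{u\in S}(B_{uu}-B_{uv}^2/B_{vv})$ and $\sum_{u\in V(G)}B_{uv}^2=d$. Together with \eqref{eq:B_edge}, these yield
\[\tr B-\tr B_v=\sum_{u\sim v}\left(B_{uu}+\frac{1-B_{uv}^2}{B_{vv}}\right)\ge2\sum_{u\sim v}\sqrt{\frac{B_{uu}}{B_{vv}}}.\]
By AM--GM, the sum of the right side over all non-isolated vertices is at least $4m=2\sum_v\deg(v)$. Since $\Hu_t(K_{d+1})=4td-t^2(d+1)$ for $d\ge1$, summing \eqref{eq:small_t} proves \eqref{eq:deletion}. (An isolated vertex contributes exactly $\Hu_t(G)$ to the left side of \eqref{eq:deletion}.)

\medskip
\noindent\textbf{Case 2: $t\ge\frac32$.} We split off the part of the spectrum that lies outside $[-t,t]$. Let
\[P:=(A-tI)_+,\qquad Q:=(-A-tI)_+,\qquad Z:=P-Q,\qquad X:=A-Z.\]
Then $P,Q\succeq0$, and checking each eigenvalue shows that
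\begin{equation}\label{eq:identities}
PQ=0,\qquad h_t(A)=X^2+2t(P+Q)=A^2-Z^2,\qquad AZ=Z^2+t(P+Q).
\end{equation}
Put $\varepsilon:=(t-1)/2$, and for each vertex $v$ put
\[M_v:=\max\{P_{vv},Q_{vv}\},\qquad L_v:=M_v+\varepsilon.\]
Let $\x_v$ and $\y_v$ be the restrictions to $S(v)$ of column $v$ of $P$ and of $Q$, respectively. In \cite{Kumar_Pragada} the corresponding two vectors coincide. Here they need not, and we must keep track of their difference. Define
\[\Gamma_v:=\frac{2(t+1)}{L_v}\langle\x_v,\y_v\rangle-3\|\x_v-\y_v\|^2.\]

\begin{claim}\label{claim:deleted}
For every vertex $v$,
\[\Hu_t(G-N[v])\le\sum_{u\in S(v)}h_t(A)_{uu}-\Gamma_v.\]
\end{claim}

\begin{proof}
We drop $v$ from the notation. We apply Lemma \ref{lemma:variational} to $A[S]=X[S]+Z[S]$, noting that $\|X[S]\|_F^2\le\sum_{u\in S}(X^2)_{uu}$. If $M=0$, then $\x=\y=0$, and the claim follows from $\|Z[S]\|_*\le\tr P[S]+\tr Q[S]$ and \eqref{eq:identities}.

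Suppose that $M>0$, and let $\sigma:=\|\x+\y\|$ and $\delta:=\|\x-\y\|$. The matrices $P[S\cup\{v\}]$ and $Q[S\cup\{v\}]$ remain positive semidefinite when their $(v,v)$ entry is raised to $M$. Taking Schur complements, we see that
\[P':=P[S]-\frac{\x\x^\top}{M}\succeq0\qquad\text{and}\qquad Q':=Q[S]-\frac{\y\y^\top}{M}\succeq0.\]
Now $Z[S]=P'-Q'+(\x\x^\top-\y\y^\top)/M$. The matrix $\x\x^\top-\y\y^\top$ is the symmetric part of $(\x+\y)(\x-\y)^\top$, so its trace norm is at most $\sigma\delta$. Since $\|\x\|^2+\|\y\|^2=(\sigma^2+\delta^2)/2$, we obtain
\[\|Z[S]\|_*\le\tr P'+\tr Q'+\frac{\sigma\delta}{M}=\tr P[S]+\tr Q[S]-\frac{(\sigma-\delta)^2}{2M}.\]
Lemma \ref{lemma:variational} and \eqref{eq:identities} now give
\[\Hu_t(G-N[v])\le\sum_{u\in S}h_t(A)_{uu}-\frac tM(\sigma-\delta)^2.\]
It remains to show that $\Gamma\le t(\sigma-\delta)^2/M$. Let $\gamma:=(t+1)/(2L)$. As $4\langle\x,\y\rangle=\sigma^2-\delta^2$,
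\[\Gamma=\gamma(\sigma-\delta)^2+2\gamma(\sigma-\delta)\delta-3\delta^2\le\left(\gamma+\frac{\gamma^2}{3}\right)(\sigma-\delta)^2.\]
Finally, $2M\gamma=t+1-(t-1)\gamma$ and $t\ge\frac32$, so
\[2t-2M\left(\gamma+\frac{\gamma^2}3\right)=(t-1)\left(1+\frac{\gamma^2}{3}\right)-\frac{4-2t}{3}\,\gamma\ge\frac{\gamma^2-2\gamma+3}{6}>0.\qedhere\]
\end{proof}

For an ordered pair of adjacent vertices, define
\[F(v,u):=P_{vv}+Q_{vv}-A_{uv}Z_{uv}-\frac{P_{vv}Q_{vv}+P_{uv}Q_{uv}}{L_v}.\]

\begin{claim}\label{claim:edge}
For every edge $uv$, we have $F(v,u)+F(u,v)\ge0$.
\end{claim}

\begin{proof}
Let $\rho:=A_{uv}P_{uv}$ and $\eta:=-A_{uv}Q_{uv}$. Then $F(v,u)+F(u,v)$ equals
\[\Phi_\varepsilon:=\sum_{w\in\{u,v\}}\left(P_{ww}+Q_{ww}-\rho-\eta-\frac{P_{ww}Q_{ww}-\rho\eta}{M_w+\varepsilon}\right).\]
This expression is affine in each of $\rho$ and $\eta$, and we have $\rho^2\le P_{uu}P_{vv}$ and $\eta^2\le Q_{uu}Q_{vv}$. It therefore suffices to prove that it is nonnegative when $\rho=r_ur_v$ and $\eta=s_us_v$, where $r_w,s_w$ are real numbers with $r_w^2=P_{ww}$ and $s_w^2=Q_{ww}$. Set $c_w:=r_ws_w$ and $D:=(r_u-r_v)^2+(s_u-s_v)^2$. Then
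\[\Phi_\varepsilon=D-(c_u-c_v)\left(\frac{c_u}{L_u}-\frac{c_v}{L_v}\right),\]
and hence
\begin{align*}
L_uL_v\Phi_\varepsilon={}&\bigl[M_uM_vD-(c_u-c_v)(c_uM_v-c_vM_u)\bigr]\\
&+\varepsilon\bigl[(M_u+M_v)D-(c_u-c_v)^2\bigr]+\varepsilon^2D.
\end{align*}
The second bracket is nonnegative, by the Cauchy--Schwarz inequality applied to
\[c_u-c_v=r_u(s_u-s_v)+s_v(r_u-r_v).\]
The first bracket vanishes if $M_uM_v=0$, and otherwise it equals $M_uM_v\Phi_0$. In the latter case, let $\mu:=\sqrt{M_uM_v}$. Using $P_{ww}+Q_{ww}-P_{ww}Q_{ww}/M_w=M_w$, the bounds $|\rho|,|\eta|\le\mu$, and AM--GM, we find
\[\Phi_0=(M_u+M_v)\left(1+\frac{\rho\eta}{\mu^2}\right)-2(\rho+\eta)\ge\frac2\mu(\mu-\rho)(\mu-\eta)\ge0.\qedhere\]
\end{proof}

\begin{claim}\label{claim:vertex}
For every vertex $v$ of degree $d$,
\[(d+1)\,h_t(A)_{vv}+\Gamma_v\ge\Hu_t(K_{d+1})+2(t+1)\sum_{u\sim v}F(v,u).\]
\end{claim}

\begin{proof}
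Write $a:=P_{vv}$, $b:=Q_{vv}$, $\delta:=\|\x_v-\y_v\|$, and $z_u:=A_{uv}Z_{uv}$ for $u\sim v$. From $(PQ)_{vv}=0$ we get
\[\langle\x_v,\y_v\rangle=-ab-\sum_{u\sim v}P_{uv}Q_{uv}.\]
The claim is thus equivalent to
\begin{equation}\label{eq:vertex}
(d+1)\,h_t(A)_{vv}-3\delta^2-\Hu_t(K_{d+1})\ge2(t+1)\left(d(a+b)-\sum_{u\sim v}z_u-\frac{(d-1)ab}{L_v}\right).
\end{equation}
If $d=0$, then column $v$ of each of $P$, $Q$ and $h_t(A)$ is zero, and both sides vanish.

Suppose that $1\le d\le t$, so that $\Hu_t(K_{d+1})=d(d+1)$. Let $\zeta:=(Z^2)_{vv}$, and note that $\zeta\ge\delta^2$. By \eqref{eq:identities},
\[h_t(A)_{vv}=d-\zeta\qquad\text{and}\qquad\sum_{u\sim v}z_u=\zeta+t(a+b).\]
So the left side of \eqref{eq:vertex} is at least $-(d+4)\zeta$, and the right side is at most $-2(t+1)\zeta$. This suffices, because $d+2\le2t$ both when $d=1$ and when $2\le d\le t$.

Now suppose that $d>t$. Then $d+1\ge3$ and $\Hu_t(K_{d+1})=(2t+1)d-t^2$. Set $c:=(d-t)/(d+1)$, and observe the identities
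\begin{align}
2(t+1)d-\frac{(t+1)^2d}{d+1}-\Hu_t(K_{d+1})&=(d+1)c^2,\label{eq:c1}\\
(t+1)(d-1)&=2(d+1)(c+\varepsilon).\label{eq:c2}
\end{align}
Reading off column $v$ of $X=A-Z$, we obtain from \eqref{eq:identities} that
\[h_t(A)_{vv}=(a-b)^2+\sum_{u\sim v}(1-z_u)^2+\delta^2+2t(a+b).\]
Moreover, $(d+1)(1-z_u)^2\ge2(t+1)(1-z_u)-(t+1)^2/(d+1)$. By \eqref{eq:c1}, the left side of \eqref{eq:vertex} is therefore at least
\[(d+1)\bigl((a-b)^2+2t(a+b)+c^2\bigr)-2(t+1)\sum_{u\sim v}z_u.\]
Subtract the right side of \eqref{eq:vertex} from this and divide by $d+1$. By \eqref{eq:c2}, the result is
\[(a-b)^2-2c(a+b)+c^2+\frac{4ab(c+\varepsilon)}{L_v}=(a+b-c)^2-\frac{4ab}{L_v}(M_v-c).\]
This is nonnegative if $M_v\le c$. If $M_v>c$, it is nonnegative because $ab/L_v\le\min\{a,b\}$ and
\[(a+b-c)^2=\bigl(\min\{a,b\}+(M_v-c)\bigr)^2\ge4\min\{a,b\}\,(M_v-c).\qedhere\]
\end{proof}

A vertex $u$ belongs to $S(v)$ for exactly $n-1-\deg(u)$ vertices $v$. Summing Claim \ref{claim:deleted} over $v$, and then applying Claims \ref{claim:vertex} and \ref{claim:edge}, we conclude that
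\begin{align*}
n\,\Hu_t(G)-\sum_v\Hu_t(G-N[v])&\ge\sum_v\bigl((\deg(v)+1)\,h_t(A)_{vv}+\Gamma_v\bigr)\\
&\ge\sum_v\Hu_t(K_{\deg(v)+1})+2(t+1)\sum_{uv\in E(G)}\bigl(F(v,u)+F(u,v)\bigr)\\
&\ge\sum_v\Hu_t(K_{\deg(v)+1}).\qedhere
\end{align*}
\end{proof}

\section{Proofs of the main results}\label{sec:main_proof}

For $1<p<2$, let $C_p:=p(p-1)(2-p)/2$. Splitting the integral at $t=|x|$ shows that
\begin{equation}\label{eq:integral}
|x|^p=C_p\int_0^\infty h_t(x)\,t^{p-3}\,dt.
\end{equation}
Lemma \ref{lemma:deletion} does not cover $1<t<\frac32$, and we leave open whether it holds there. Since cliques have integer eigenvalues, we can bypass this interval with the classical two-point Gauss--Radau quadrature rule.

\begin{lemma}\label{lemma:minorant}
Let $1<p<2$. There is a nonnegative measure $\pi$ on $\mathcal{T}$, with density $C_pt^{p-3}$ on $(2,\infty)$, such that
\[\int h_t(x)\,d\pi(t)\le|x|^p\]
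for every real $x$, with equality whenever $x$ is an integer.
\end{lemma}

\begin{proof}
Let $\nu$ be the restriction of $C_pt^{p-3}\,dt$ to $[1,2]$. Put $\mu_j:=\int(t-1)^j\,d\nu$ and $t^*:=1+\mu_2/\mu_1$. Clearly $t^*\le2$. The function $(t-1)t^{p-3}$ is increasing on $[1,2]$, so
\[\mu_2-\frac{\mu_1}2=C_p\int_1^2\left(t-\frac32\right)(t-1)t^{p-3}\,dt\ge0,\]
and thus $t^*\ge\frac32$. Let $\nu'$ have mass $\mu_1^2/\mu_2$ at $t^*$ and mass $\mu_0-\mu_1^2/\mu_2$ at $1$. The latter is nonnegative by the Cauchy--Schwarz inequality. Every polynomial of degree at most two has the same integral under $\nu$ and $\nu'$. Let $\pi$ be obtained from $C_pt^{p-3}\,dt$ on $(0,\infty)$ by replacing $\nu$ with $\nu'$.

Fix $x$ and let $g(t):=h_t(x)$. By \eqref{eq:integral}, we need $\int g\,d\nu'\le\int g\,d\nu$, with equality for integer $x$. If $|x|\le1$ or $|x|\ge2$, then $g$ is a polynomial of degree at most two on $[1,2]$, and equality holds. In general, let $q$ be the polynomial of degree at most two with $q(1)=g(1)$, $q(t^*)=g(t^*)$ and $q'(t^*)=g'(t^*)$. Since $g'(t)=2(|x|-t)_+$, the function $(g-q)'$ is convex. It vanishes at $t^*$ and, by Rolle's theorem, at some $t_1\in(1,t^*)$. Hence it is nonpositive on $[t_1,t^*]$ and nonnegative on the rest of $[1,2]$. It follows that $g\ge q$ on $[1,2]$, and so
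\[\int g\,d\nu'=\int q\,d\nu'=\int q\,d\nu\le\int g\,d\nu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:greedy}]
We first show by induction on $n$ that for every $t\in\mathcal{T}$,
\begin{equation}\label{eq:greedy_huber}
\Hu_t(G)\ge\mathbb{E}\sum_{i=1}^k\Hu_t(K_{n_i}).
\end{equation}
Both sides are zero if $n=0$. Let $n\ge1$. Given that $v_1=v$, we have $n_1=\deg(v)+1$, and the later steps form the same process on $G-N[v]$. By the induction hypothesis, the right side of \eqref{eq:greedy_huber} is at most
\[\frac1n\sum_{v\in V(G)}\Bigl(\Hu_t(K_{\deg(v)+1})+\Hu_t(G-N[v])\Bigr),\]
which is at most $\Hu_t(G)$ by Lemma \ref{lemma:deletion}.

For $1<p<2$, Lemma \ref{lemma:minorant} and \eqref{eq:greedy_huber} give
\[\En_p(G)\ge\int\Hu_t(G)\,d\pi(t)\ge\mathbb{E}\sum_{i=1}^k\int\Hu_t(K_{n_i})\,d\pi(t)=\mathbb{E}\sum_{i=1}^k\En_p(K_{n_i}).\]
The cases $p=1$ and $p=2$ follow by continuity in $p$.
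\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n\ge2$. Write $T=T_{n,\alpha}$, and let $m_T$ be its size. With the convention $\Hu_t(K_0)=0$, it follows from \eqref{eq:clique} that the sequence $\Hu_t(K_j)$, $j\ge0$, is convex. Every outcome of the greedy process has $k\le\alpha$ and $n_1+\dots+n_k=n$. Padding with zeros to obtain $\alpha$ terms, we see that $\sum_i\Hu_t(K_{n_i})\ge\Hu_t(T)$. So by \eqref{eq:greedy_huber},
\[\Hu_t(G)-\Hu_t(T)\ge0\qquad\text{for all }t\in\mathcal{T}.\]
For $t\ge n$, all eigenvalues of both graphs lie in $[-t,t]$, and this difference equals $2(m-m_T)$. The eigenvalues of $T$ are integers, so for $1<p<2$ Lemma \ref{lemma:minorant} gives
\begin{align*}
\En_p(G)-\En_p(T)&\ge\int\bigl(\Hu_t(G)-\Hu_t(T)\bigr)\,d\pi(t)\\
&\ge2(m-m_T)\,C_p\int_n^\infty t^{p-3}\,dt=p(p-1)\,n^{p-2}(m-m_T).
\end{align*}
By continuity, the resulting bound also holds for $p=1$ and $p=2$. By Tur\'an's theorem, $m\ge m_T$, with equality only if $G\cong T$. This proves the first inequality in \eqref{eq:main} and the statement about equality. The second inequality in \eqref{eq:main} follows from the convexity of $x\mapsto(x-1)^p$ on $[1,\infty)$.
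\end{proof}

For $p>2$, unions of cliques are beaten by graphs of Ramsey type. Nikiforov \cite{Nikiforov_2001} found a similar effect for the number of cliques in graphs of given independence number.

\begin{proof}[Proof of Proposition \ref{prop:range}]
For $0<p<1$, take $G=C_4$. Then $\En_p(G)=2^{p+1}$, while $n-\alpha+\alpha(n/\alpha-1)^p=4$.

Let $p>2$, and let $G$ be the random graph on $n$ vertices with edge probability $q=n^{-1/2}$. Counting closed walks, we have
\[\mathbb{E}\,\En_2(G)\le n^{3/2}\qquad\text{and}\qquad\mathbb{E}\,\En_4(G)\le n^2q+2n^3q^2+n^4q^4\le4n^2.\]
For $\ell=\lceil3\sqrt n\ln n\rceil$, the expected number of independent sets of size $\ell$ is at most $(ne^{-q(\ell-1)/2})^\ell$, which tends to zero. By Markov's inequality, for all large $n$ there is a graph $G$ of order $n$ with
\[\En_2(G)\le4n^{3/2},\qquad\En_4(G)\le16n^2,\qquad\alpha\le3\sqrt n\ln n.\]
If $p\le4$, H\"older's inequality gives $\En_p(G)\le\En_2(G)^{(4-p)/2}\En_4(G)^{(p-2)/2}=O(n^{1+p/4})$. If $p\ge4$, then $\En_p(G)\le\En_4(G)^{p/4}=O(n^{p/2})$. On the other hand,
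\[\alpha\left(\frac n\alpha-1\right)^p\ge2^{-p}n^p\alpha^{1-p}=\Omega\left(\frac{n^{(p+1)/2}}{(\ln n)^{p-1}}\right).\]
Both $1+p/4$ and $p/2$ are smaller than $(p+1)/2$, so $G$ has the required property when $n$ is large.
\end{proof}

Finally, Theorem \ref{thm:KP} can be phrased in terms of the positive eigenvalues alone, but the first inequality in \eqref{eq:main} cannot. The squares of the positive eigenvalues of $C_5$ sum to $7-\sqrt5$, which is less than the corresponding sum $5$ for $T_{5,2}$.

\section*{AI statement}
This paper, including its proofs, was produced by an AI system. No step relies on a computer calculation.

\end{document}
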